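\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\bG}{\bar{G}}
\newcommand{\uG}{\underline{G}}
\newcommand{\bV}{\bar{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Local densities over arbitrary orders]
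{Smooth integral models and local densities of hermitian lattices over arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the special fiber of the smooth integral model attached to an arbitrary order with involution over a non-Archimedean local field, including its reductive quotient and its component group. This gives a local density formula for quadratic and hermitian lattices over any order, maximal or not, in every residue characteristic. For lattices over maximal orders of fields and quaternion algebras, we also show that Cho's construction of the model stops after at most $\lfloor\log_2e\rfloor+2$ steps, where $e$ is the ramification index over $\QQ_2$. This bound is sharp for every base field, and the bound that Cho expected holds exactly when $e\neq 2,4$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
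The basic tool for enumerating the classes in a genus of definite hermitian (or quadratic) lattices is the mass formula, whose factors at the finite places are the local densities. Many lattices that one wants to classify are modules over an order which is not maximal. Examples are lattices with an action of a finite group, and the lattices attached to polarized abelian varieties with prescribed endomorphisms. Such lattices have in general no Jordan splitting.

Let $F$ be a non-Archimedean local field with ring of integers $A$ and residue field $\kappa$, of cardinality $q$ and characteristic $p$. Gan and Yu \cite{GY} compute the local density $\beta_L$ of a lattice $(L,h)$ from the smooth integral model $\uG$ of its isometry group $G$. For lattices over the maximal order of $F$, of a quadratic algebra, or of the quaternion division algebra, Cho \cite{C3} constructed $\uG$ for all $p$. He used a decreasing sequence of rings $T^0\supseteq T^1\supseteq\cdots$, which reaches its final value $\wT$ after some number $\alpha$ of steps. His main theorem (Theorem 4.3 of \cite{C3}) is
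\begin{equation}\label{cho}
\beta_L=\frac{1}{[G:G^o]}\,q^{N}\cdot q^{-\dim G}\cdot\#\tG(\kappa),
\end{equation}
where $\tG$ is the special fiber of $\uG$ and $q^N$ is an index read off from $\wT$. Two things are left open there.
\begin{itemize}
\item The number $\#\tG(\kappa)$. Conjecture 5.10 of \cite{C3} predicts that $\tG(\kappa)$ maps onto a product of finite classical groups, with kernel $(\mathbf{A}^l\times(\ZZ/2\ZZ)^\beta)(\kappa)$ for some $\beta$.
\item The number $\alpha$. After Theorem 3.12 of \cite{C3}, it is expected that $\alpha\leq\lceil e/2\rceil+1$, where $e$ is the ramification index of $F/\QQ_2$.
\end{itemize}

The special fiber was found in \cite{GY} for $p\neq2$, and in \cite{C1}, \cite{C2} for quadratic and ramified hermitian lattices with $e=1$. Recently Cho, Lee and Lee \cite{CLL} proved the conjecture for quadratic lattices over the ring of integers of any finite extension of $\QQ_2$. They showed that the kernel has constant component group, and they expressed $N$ and $\beta$ through O'Meara's invariants. All of these results concern maximal orders and use Jordan splittings.

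In this paper we allow any order, in any characteristic. The input is an order $\Lambda$ in a finite-dimensional $F$-algebra with involution; for a lattice $L$ it is $\End(L)\cap\End(L)^*$. From the finite ring $\wT/\pi\wT$ we construct two objects by linear algebra. The first is a quadratic module $\bV$ over a semisimple $\kappa$-algebra, whose reduced isometry group $\bG$ is a product of classical groups. The second is a $\kappa$-vector space $D$ with a Frobenius-linear endomorphism $\Phi$. Let $C$ be the finite \'etale group scheme $\ker(1+\Phi:D\to D)$.

\begin{Thm}\label{A}(Theorems \ref{fiber} and \ref{density})
For every order with involution there is an exact sequence of smooth $\kappa$-groups
\[1\longrightarrow U\longrightarrow\tG\overset{\varphi}{\longrightarrow}\bG\longrightarrow1,\]
which is also exact on $\kappa$-points. The group $U$ is unipotent with component group $C$, and the component group of $\tG$ is an elementary abelian $2$-group. The local density is
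\[\beta_\Lambda=\frac{1}{[G:G^o]}\,q^{N}\cdot\#\{x\in D:x+\Phi(x)=0\}\cdot q^{-\dim\bG}\cdot\#\bG(\kappa).\]
\end{Thm}

Thus the structure predicted by Cho holds for all orders, with an explicit $\beta$, and no case by case analysis of equations is needed. The constancy proved in \cite{CLL} does not extend: every finite Galois module killed by $2$ occurs as $C$ (Example \ref{all}). Our formula is in terms of $\wT$ and not, as in \cite{CLL}, in terms of classification invariants. The ring $\wT$ is found in at most $\lceil\log_2e\rceil+\operatorname{rank}\Lambda$ steps when $F/\QQ_2$ is finite (Proposition \ref{T}). For Cho's lattices we find the optimal bound.

\begin{Thm}\label{B}(Theorem \ref{alpha})
Let $F/\QQ_2$ be finite with ramification index $e$. For every quadratic, (anti)-hermitian or (anti)-quaternionic hermitian lattice as in \cite{C3},
\[\alpha\leq\lfloor\log_2e\rfloor+2.\]
Equality holds for the quadratic lattice $(1)\oplus(\pi)$. In particular, the bound $\alpha\leq\lceil e/2\rceil+1$ holds for all these lattices if and only if $e\neq2,4$.
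\end{Thm}

The proof gives a closed form for $\wT$ in this case. The nearest earlier statement is the description of the Lie algebra of $\uG$ for quadratic lattices in Proposition 6.2 of \cite{CLL}, which is proved by factoring isometries.

We use several ideas of others. Section 3 is the construction of \cite{C3}, rewritten with the form parameters of \cite{Ba}; only the bound on the number of steps is added. The comparison of volumes is that of \cite{GY}. Lemma \ref{witt} is a version of Witt's extension theorem. It uses the usual quasi-reflections (see \cite{Fi}) and a descent from extensions of odd degree in the spirit of \cite{BL}. For component groups of unitary groups of algebras over a field of characteristic $2$, compare Serre \cite{Se}. The function $\mu$ of Section 5 comes from Bruhat and Tits \cite{BT}.

Section 2 fixes the notations and Section 3 constructs $\uG$. Theorem \ref{A} is proved in Section 4 and Theorem \ref{B} in Section 5. Section 6 contains examples.

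\section{Notations}
\subsection{} Let $F,A,\kappa,q,p$ be as above and let $\pi$ be a uniformizer of $A$. Let $\fA$ be a finite-dimensional $F$-algebra with an $F$-linear involution $*$. We fix $\lambda\in\fA$ with $\lambda+\lambda^*=1$, and an $F$-subspace $\fg\subseteq\fA$ such that
\begin{equation}\label{param}
X-X^*\in\fg,\qquad Y+Y^*=0,\qquad X^*YX\in\fg\qquad(X\in\fA,\ Y\in\fg).
\end{equation}
For $f\in\fA/\fg$, the expressions $f+f^*\in\fA$ and $X^*fX\in\fA/\fg$ make sense. Define $\Phi,\rho:\fA\to\fA/\fg$ by
\[\Phi(X)=X^*\lambda X,\qquad\rho(X)=X+\Phi(X)=(1+X)^*\lambda(1+X)-\lambda.\]
The map $\Phi$ is quadratic over $F$, and
\begin{equation}\label{id}
\Phi(X+Y)=\Phi(X)+\Phi(Y)+X^*Y,\quad\Phi(XY)=Y^*\Phi(X)Y,\quad\Phi(X)+\Phi(X)^*=X^*X.
\end{equation}
Let $G$ be the $F$-group $\{1+X:\rho(X)=0\}$. If $\operatorname{char}F\neq2$, then $\fg$ is the space of all skew elements, we may take $\lambda=1/2$, and $G=\{g:g^*g=1\}$. The freedom in $\fg$ serves to include quadratic forms in characteristic $2$.

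\begin{Def}
An \textit{order} is a full $A$-lattice $\Lambda\subset\fA$ stable under multiplication and under $*$. We do not require $1\in\Lambda$. To normalize measures, choose full lattices $M'\subset\fA$ and $H'\subset\fA/\fg$ with $G(F)\cap(1+M')=G(F)\cap(1+\Lambda)$. The \textit{local density} is
\[\beta_\Lambda=\frac{1}{[G:G^o]}\lim_{r\to\infty}q^{r\dim(\fA/\fg)}\operatorname{vol}\{X\in M':\rho(X)\in\pi^rH'\},\qquad\operatorname{vol}(M')=1.\]
\end{Def}

\subsection{}\label{lattice} Let $(K,\sigma)$ be a semisimple $F$-algebra with involution, let $B\ni1$ be any $A$-order in $K$, and let $\epsilon=\pm1$. Let $L$ be a right $B$-lattice and $h$ a nondegenerate $(\sigma,\epsilon)$-hermitian form on $V=L\otimes_AF$, so that $h(xa,yb)=\sigma(a)h(x,y)b$ and $h(y,x)=\epsilon\sigma(h(x,y))$. Let $\fA=\End_K(V)$ with the adjoint involution, and let $\fg$ be the space of skew elements. We assume that $\lambda$ exists, which is automatic if $\operatorname{char}F\ne2$. Put
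\[M'=\End_B(L),\qquad\Lambda=M'\cap M'^*.\]
Then $G(F)\cap(1+\Lambda)=\mathrm{Aut}_B(L,h)$. We regard $f\in\fA/\fg$ as the hermitian form $h(\cdot,(f+f^*)\,\cdot)$, and let $H'$ consist of the forms which are $B$-valued on $L$. For the lattices of \cite{GY} and \cite{C3}, $\beta_\Lambda$ is the local density $\beta_L$ used there.

\section{Smooth integral model}
\subsection{Construction of $\wT$}
Following \cite{C3}, put $T^0=\Lambda$ and
\[T^{m+1}=\{X\in T^m:\ \Phi(X),\ \Phi(X^*)\in T^m+\fg\}.\]
In the setting of Section \ref{lattice}, the condition says that $X^*X$ and $XX^*$ have the form $Y+Y^*$ with $Y\in T^m$. So $T^m$ is the module $T^m(A)$ of \cite{C3}. Let $\wT=\bigcap_mT^m$, and let $\alpha$ be the least $m$ with $T^m=\wT$.

\begin{Prop}\label{T}
\begin{enumerate}[(1)]
\item $\wT$ is the largest order $T\subseteq\Lambda$ with $\Phi(T)\subseteq T+\fg$. It contains every $X\in\Lambda$ with $\rho(X)=0$. Its formation commutes with finite unramified extensions of $A$.
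\item If $d\geq1$ and $\pi^d\Phi(\Lambda)\subseteq\Lambda+\fg$, then $\alpha\leq\lceil\log_2d\rceil+\dim\fA$. If $F/\QQ_2$ is finite, we may take $d=e$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{id} and induction, each $T^m$ is an $A$-module stable under multiplication and $*$. Another induction gives the following criterion.
\begin{equation}\label{crit}
\text{If $\mathcal E=\mathcal E^*\subseteq\Lambda$ and $\Phi(\mathcal E)\subseteq\operatorname{span}_A\mathcal E+\fg$, then $\mathcal E\subseteq\wT$.}
\end{equation}
It applies to $\pi^d\Lambda$. Hence the sequence stabilizes, $\wT$ is an order, and it is the largest one as in (1). It also applies to $\{X\in\Lambda:\rho(X)=0\}$, which is $*$-stable because $g^*=g^{-1}$ on $G$.

Let $R/A$ be finite unramified. The ring attached to $\Lambda\otimes R$ contains $\wT\otimes R$ by \eqref{id}. It is Galois stable, so it equals $T\otimes R$ for an order $T\subseteq\Lambda$ with $\Phi(T)\subseteq T+\fg$. Thus $T=\wT$.

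If $\pi^jT^m\subseteq\wT$, then \eqref{crit} applies to $\wT\cup\pi^{\lceil j/2\rceil}T^{m+1}$. Hence $\pi T^m\subseteq\wT$ for $m=\lceil\log_2d\rceil$. Then $T^m/\wT$ has length at most $\dim\fA$, and the sequence decreases strictly until it stops. Finally, $2\Phi(X)=X^*X$ in $\fA/\fg$.
\end{proof}

\subsection{Construction of $\uG$}
Put $\wH=\wT/(\wT\cap\fg)$. We regard $\wT$ and $\wH$ as affine spaces over $A$, so that $\Phi,\rho:\wT\to\wH$ are morphisms. For an $A$-algebra $R$, adjoin a unit to $\wT\otimes R$ and let $\underline M^*(R)$ be the group of invertible elements of $1+\wT\otimes R$. It acts on the right of $\wH\otimes R$ by
\begin{equation}\label{action}
f\cdot m=\rho(m-1)+m^*fm.
\end{equation}
Indeed, over $F$ we have $\lambda+f\cdot m=m^*(\lambda+f)m$, and identities between morphisms of affine spaces can be checked over $F$. Let $\uG$ be the stabilizer of $0$.

\begin{Thm}\label{smooth}
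$\uG$ is a smooth affine group scheme with generic fiber $G$ and Lie algebra $\wT\cap\fg$. For every finite unramified $R/A$ we have $\uG(R)=G(R\otimes F)\cap(1+\Lambda\otimes R)$.
\end{Thm}

\begin{proof}
If $\rho(X)=0$, then $(1+X)^*(1+X)=1$ by \eqref{id}, so $1+X$ is invertible. Thus $\uG$ is the fiber $\rho^{-1}(0)$. At a point $X$ of this fiber the differential of $\rho$ is $Y\mapsto(1+X)^*Y$, which is surjective. Hence $\uG$ is smooth, with the stated Lie algebra. The last assertion follows from Proposition \ref{T}(1).
\end{proof}

So $\uG$ is the smooth integral model in the sense of Proposition 3.7 of \cite{GY}.

\section{The special fiber and the local density formula}
Let $\tG$ be the special fiber of $\uG$. Put $\ft=\wT\otimes\kappa$ and $\fs=(\wT\cap\fg)\otimes\kappa\subseteq\ft$. The formulas \eqref{param} and \eqref{id} hold for $\fs$ and $\Phi:\ft\to\ft/\fs$. In $X^*YX$ and in $\Phi(XY)$, the outer factor may be taken in $\kappa\oplus\ft$.

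Let $J$ be the largest nilpotent ideal of $\ft$. Then $S=\ft/J$ is a semisimple algebra with involution, possibly zero. Choose an idempotent $P=P^*\in\ft$ lifting $1\in S$; a suitable power of $x^*x$ will do, for any lift $x$. Put $P'=1-P$, so that $P'\ft+\ft P'\subseteq J$. Expanding $\Phi(P+P)$ gives $2\Phi(P)=P$.

Since $\kappa$ is perfect, the constructions below commute with finite extensions $\kappa'/\kappa$. The lemmas therefore hold over every such $\kappa'$.

\subsection{Construction of $\bV$ and $\varphi$}
Let $\bar\fs$ be the image of $\fs$ in $S$, and let $\bar\Phi:\ft\to S/\bar\fs$ be the reduction of $\Phi$. It is additive on $J$. Define
\[Z=\{y\in J:\bar\Phi(y)=0\},\qquad\bV=\ft/Z.\]
By \eqref{id}, $Z$ is a two-sided ideal containing $\ft J$ and $\ft P'$. Hence $\bV$ is a right $S$-module. It carries the quadratic form $\bar\Phi$ and the hermitian form $\bar h(x,y)=x^*y\bmod J$, whose radical is $J/Z$.

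Let $\bG$ be the reduced $\kappa$-group of $S$-linear automorphisms of $\bV$ preserving both forms. We have $\Phi(gx)=\Phi(x)+x^*\rho(g-1)x$ for $g\in1+\ft$, and $\tG$ is reduced. So left multiplication defines a homomorphism $\varphi:\tG\to\bG$.

\begin{Lem}\label{Gbar}
The map $\gamma\mapsto\gamma(P)$ identifies $\bG(\kappa)$ with $\{x\in\bV:\bar\Phi(x)=\bar\Phi(P)\}$. The group $\bG$ is a product of Weil restrictions of general linear, unitary, symplectic and reduced orthogonal groups, and $\dim\bG=\dim\bar\fs+\dim J/Z$.
\end{Lem}

\begin{proof}
We have $\bV=PS\oplus J/Z$, with $PS$ free of rank one. The form $\bar\Phi$ embeds $J/Z$ in $\{s\in S:s+s^*=0\}/\bar\fs$. So an isometry fixes $J/Z$ pointwise and is determined by the image of $P$. Conversely, if $\bar\Phi(x)=\bar\Phi(P)$, then $\bar h(x,x)=1$, and $Ps+y\mapsto xs+y$ is an isometry.

All the data decompose according to the factors of $S$ that are simple as algebras with involution. Consider one factor. If $\bar\fs$ consists of all skew elements, then $J/Z=0$ and the group is $\{s:s^*s=1\}$. As $1=\bar\Phi(P)+\bar\Phi(P)^*$, it is a smooth classical group with Lie algebra $\bar\fs$.

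Otherwise $p=2$ and the involution is of the first kind. Since $1$ is a trace, the factor is $\End(W)$ for a symplectic space $W$ of dimension $2n$ over a finite field. The quotient $\{s=s^*\}/\{s+s^*\}$ is a simple module under $s\mapsto x^*sx$, of dimension $2n$. Hence $\bar\fs=\{s+s^*\}$, and $J/Z$ is zero or simple. For an idempotent $E$ of rank one, $\bV E$ is accordingly a nonsingular quadratic space of dimension $2n$ or $2n+1$, with values in the line $E^*SE$. By Morita equivalence the group is its reduced orthogonal group, of dimension $n(2n-1)$ or $n(2n-1)+2n$.
\end{proof}

\subsection{Construction of $D$ and $C$}
Let $\ft_1=P'\ft P'$, a nilpotent algebra, and let $\fs_1=\fs\cap\ft_1=P'\fs P'$. Then $\Phi$ maps $\ft_1$ to $\ft_1/\fs_1$ and is additive modulo $\ft_1^2$. Define subspaces of $\ft_1$ by
\[\fn_0=\ft_1^2+\fs_1,\qquad\fn_{j+1}=\fn_j+\Phi(\fn_j),\qquad\fn=\textstyle\bigcup_j\fn_j,\]
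and put $D=\ft_1/\fn$. The map $\Phi$ induces an additive endomorphism of $D$ with $\Phi(ax)=a^2\Phi(x)$, which is zero if $p\neq2$. Put
\[C=\ker(1+\Phi:D\to D).\]
This is a finite \'etale subgroup of the vector group $D$, and it is trivial if $p\neq2$.

Let $\tG_1=\{1+x:x\in\ft_1,\ \rho(x)=0\}$. It is unipotent, and it is smooth of dimension $\dim\fs_1$ by the proof of Theorem \ref{smooth}. It lies in $\ker\varphi$, because $\ft_1\ft\subseteq\ft J$.

\begin{Lem}\label{nil}
For $x\in\ft_1$ we have $\rho(x+\fn)=\rho(x)+\fn/\fs_1$. The homomorphism $\tG_1\to C$, $1+x\mapsto x\bmod\fn$, identifies $C$ with the component group of $\tG_1$, and $\#\tG_1(\kappa)=q^{\dim\fs_1}\#C(\kappa)$.
\end{Lem}

\begin{proof}
Modulo $\fn_0$ the map $\rho$ is additive. The identity $\Phi(y)=\rho(y)-y$ shows by induction that $\fn_j\subseteq\rho(\fn)+\fn_0$. So the first assertion holds modulo $\ft_1^2$. For $z\in\ft_1^j$ with $j\geq2$, \eqref{id} gives $\Phi(z)\in\ft_1^{2j-1}+\fs_1$. Hence $\rho(x+z)\equiv\rho(x)+z$ modulo $\ft_1^{j+1}$, and the first assertion follows by successive approximation.

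It follows that $\tG_1(\kappa)\to C(\kappa)$ is onto. Its kernel is the stabilizer of $0$ in the group $1+\fn$, for the action \eqref{action}. The orbit of $0$ is $\fn/\fs_1$, so the kernel has $\#\fs_1$ elements. As this holds over every $\kappa'$, the smooth unipotent group $\ker(\tG_1\to C)$ is connected.
\end{proof}

\subsection{The orbit of $P$}
The group $\tG(\kappa)$ acts by left multiplication on
\[\Sigma=\{c\in\ft P:\Phi(c)=\Phi(P)\}.\]
Note that $c^*c=P$ for $c\in\Sigma$. If $gP=P$, then $Pg=Pg^*g=P$. So the stabilizer of $P$ is $\tG_1(\kappa)$. By Lemma \ref{Gbar}, reduction modulo $Z$ is a map $\Sigma\to\bG(\kappa)$, and it is equivariant through $\varphi$. Put $l=\dim G-\dim\bG$.

\begin{Lem}\label{count}
Every fiber of $\Sigma\to\bG(\kappa)$ has $q^{\,l-\dim\fs_1}$ elements.
\end{Lem}

\begin{proof}
Fix $x\in\bV$ with $\bar\Phi(x)=\bar\Phi(P)$. Its lifts to $\ft P$ form a coset of $ZP$, which $\Phi$ maps into
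\[\Phi(P)+PJP/(\fs\cap PJP).\]
This map is equivariant for the group $P+PJP$, acting by $c\mapsto cu$ and $f\mapsto u^*fu$. For $f$ in the target we have $f+f^*\equiv P$ modulo $J$. Hence $(P+y)^*f(P+y)\equiv f+y$ modulo $J^{j+1}$ for $y\in PJ^jP$, and the action on the target is transitive. So all fibers of the map have the same cardinality $q^d$, where
\[d=\dim ZP-\dim PJP+\dim(\fs\cap PJP).\]
Now $\dim ZP=\dim PJP+\dim P'\ft P-\dim J/Z$ and $\dim(\fs\cap PJP)=\dim P\fs P-\dim\bar\fs$. Moreover
\[\fs=P\fs P\oplus\fs_1\oplus\{b-b^*:b\in P'\ft P\}.\]
By Lemma \ref{Gbar}, $d=\dim\fs-\dim\fs_1-\dim\bG$.
\end{proof}

The stabilizer $\tG_1$ may be disconnected, so the next lemma does not follow from Lang's theorem.

\begin{Lem}\label{witt}
$\tG(\kappa)$ acts transitively on $\Sigma$.
\end{Lem}

\begin{proof}
Let $c\in\Sigma$.

\textit{Step 1: an obstruction in $D$.} The idempotents $c^*c=P$ and $cc^*$ of $\kappa\oplus\ft$ are equivalent, so they are conjugate by the Krull--Schmidt theorem. Choose a unit $u\in1+\ft$ with $uP=cc^*u$. Then $c^*uP'=c^*uPP'=0$. Put $y=(u-1)P'$ and $m=c+uP'=1+(c-P)+y$. By \eqref{id} we have $\rho(c-P)=P'c=c^*P'$ in $\ft/\fs$, and therefore
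\[f:=\rho(m-1)=c^*P'+y+\Phi(y)+(c^*-P)y=P'y+\Phi(y)\in\ft_1/\fs_1.\]
The element $m$ is invertible, since $m^*m=1+f+f^*\in1+\ft_1$.

If $f=0\cdot m_1$ with $m_1\in1+\ft_1$, then $mm_1^{-1}\in\tG(\kappa)$ sends $P$ to $c$. Conversely, suppose $gP=c$ with $g\in\tG(\kappa)$, and put $m_1=g^{-1}m$. Then $m_1P=P$ and $Pm_1P'=c^*uP'=0$. So $m_1\in1+\ft_1$ and $f=0\cdot m_1$. By Lemma \ref{nil}, we conclude that $c$ is in the orbit of $P$ if and only if the class of $f$ lies in $(1+\Phi)D$.

This settles the case $p\neq2$. Let $p=2$. The map $1+\Phi$ commutes with the trace $D\otimes\kappa'\to D$, and the trace is the identity on $D$ if $[\kappa':\kappa]$ is odd. So it suffices to move $c$ to $P$ over an extension of odd degree.

\textit{Step 2: quasi-reflections.} Let $E\in\ft$ be an idempotent, let $z\in\ft E$, and let $k\in E^*\ft E$ represent $\Phi(z)$. Suppose $kk'=E^*$ with $k'\in E\ft E^*$. Then
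\[\tau=1-zk'z^*\in\tG(\kappa),\]
because $\rho(\tau-1)=z(k'^*-k')z^*\in\fs$. We use this in two ways.

First, let $E$ lift an idempotent of rank one in an even-dimensional orthogonal factor, and choose $z$ with $\bar\Phi(z)\neq0$. Then $k\notin J$, so $k'$ exists modulo $J$, and hence exists. The element $\varphi(\tau)$ is the reflection in $z$ on $\bV E$, and it is trivial on the other factors. These elements generate $\bG(\kappa)/\bG^o(\kappa)$. We may therefore assume that the image $\gamma$ of $c$ lies in $\bG^o(\kappa)$.

Second, let $c_1,c_2\in\Sigma$ be such that $c_1-c_2$ is invertible in $S$. Take $E=P$ and $z=c_1-c_2$. Then $\Phi(z)$ is represented by $k=P-c_2^*c_1=z^*c_1$, which is a unit of $P\ft P$. The resulting $\tau$ sends $c_1$ to $c_2$.

\textit{Step 3.} Let $\Omega\subseteq\bG^o$ be the open set of elements with no nonzero fixed vector on $\bV/(J/Z)=S$. It is nonempty. Indeed, since $p=2$, the factors of the first kind act on even-dimensional spaces $W$, so a maximal torus has no zero weight on $S$. By the Lang--Weil estimate, $\Omega\cap\gamma\Omega$ has a point over every sufficiently large $\kappa'$. Take $\kappa'$ of odd degree, and lift this point to an element $c'$ of $\Sigma$ over $\kappa'$ by Lemma \ref{count}. Both $c-c'$ and $c'-P$ are invertible in $S\otimes\kappa'$. By Step 2 we can move $c$ to $c'$ and then to $P$.
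\end{proof}

\begin{Thm}\label{fiber}
\begin{enumerate}[(1)]
\item The morphism $\varphi:\tG\to\bG$ is smooth, and it is surjective on $\kappa'$-points for every finite $\kappa'/\kappa$.
\item Its kernel $U$ is unipotent with component group $C$, and $U\cong\mathbf A^l\times C$ as a $\kappa$-scheme. In particular $\#\tG(\kappa)=q^l\cdot\#C(\kappa)\cdot\#\bG(\kappa)$.
\item The maximal reductive quotient of $\tG^o$ is $\bG^o$. The component group $\pi_0(\tG)$ is an extension of $\pi_0(\bG)$ by $C$, and it is an elementary abelian $2$-group.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Surjectivity follows from Lemmas \ref{count} and \ref{witt}. The differential of $\varphi$, followed by evaluation at $P$, is the map $\fs\to\bV$, $s\mapsto sP$. Its image maps onto $\bar\fs$. The image also contains $J/Z$, since $J=P'\ft P+Z$ and $(b-b^*)P=b$ for $b\in P'\ft P$. So the differential has rank at least $\dim\bG$, and $\varphi$ is smooth.

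(2) The group $U$ is smooth of dimension $l$, and it is unipotent because it lies in $1+J$. By Lemma \ref{witt} over all finite extensions, the points of $U/\tG_1$ correspond, Galois equivariantly, to the elements of $\Sigma$ above the identity. By Lemma \ref{count}, this smooth variety of pure dimension $d=l-\dim\fs_1$ has exactly $(\#\kappa')^d$ points over every $\kappa'$. It is therefore geometrically connected, and $C=\pi_0(\tG_1)\to\pi_0(U)$ is onto. The three lemmas also give $\#U(\kappa')=(\#\kappa')^l\,\#C(\kappa')$ for all $\kappa'$. So the two component groups have the same order. Finally, $U^o\cong\mathbf A^l$, and the $U^o$-torsor $U\to C$ is trivial by Lang's theorem.

(3) The group $\tG^o/U^o$ is an \'etale cover of $\bG^o$, so it is reductive. Its finite normal subgroup $(U\cap\tG^o)/U^o$ is central and unipotent, hence trivial. This gives the reductive quotient and the extension.

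It remains to show that $g^2\in\tG^o$ for $g\in\tG(\bar\kappa)$. The span of the elements $g^i-1$, $i\in\ZZ$, is commutative and $*$-stable. We have $\Phi(g^i-1)=1-g^i=\Phi(g^{-i}-1)$ modulo $\fs$. So \eqref{id} gives $\rho(x)=\rho(x^*)$ on this span. Hence $x\mapsto(1+x)(1+x^*)^{-1}$ maps the open subset where $1+x$ is invertible into $\tG$. That subset is connected, and its points $0$ and $g-1$ go to $1$ and $g^2$.
\end{proof}

\begin{Thm}\label{density}
Define $N$ by $q^N=[H':\wH]/[M':\wT]$, using generalized indices. Then
\[\beta_\Lambda=\frac{1}{[G:G^o]}\,q^N\cdot\#C(\kappa)\cdot q^{-\dim\bG}\cdot\#\bG(\kappa).\]
\end{Thm}

\begin{proof}
By Proposition \ref{T}, $\rho$ has no zero on the symmetric difference of $M'$ and $\wT$, which is compact. For large $r$ we may therefore replace the condition $X\in M'$ by $X\in\wT$ in the definition of $\beta_\Lambda$. There are $\#\tG(\kappa)$ cosets of $\pi\wT$ in $\wT$ which $\rho$ maps into $\pi\wH$. By Hensel's lemma, $\rho$ carries the uniform probability measure of each of them to that of $\pi\wH$. So the volume in question is $\#\tG(\kappa)\,[M':\pi\wT]^{-1}[\pi\wH:\pi^rH']^{-1}$. This proves \eqref{cho} for $\Lambda$. Now substitute Theorem \ref{fiber}(2).
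\end{proof}

\section{The integer $\alpha$ for lattices over maximal orders}
We work in the setting of Section \ref{lattice}, with $K$ a division algebra and $B$ its maximal order. (In the remaining case $K=F\oplus F$ of \cite{C3}, we can take $\lambda=(1,0)\in\Lambda$, so $\alpha=0$.) Let $v$ be the valuation of $K$ with $v(K^\times)=\ZZ$, and let $\varpi$ be a uniformizer. Put
\[K_0=\{k:k+\epsilon\sigma(k)=0\},\qquad Q(x)=\{k:k+\epsilon\sigma(k)=h(x,x)\},\qquad\mu(x)=\tfrac12\sup_{k\in Q(x)}v(k).\]
Thus $Q(x)$ is a coset of $K_0$, and $Q(x+y)=Q(x)+Q(y)+h(x,y)$. Let $e_K\geq0$ be the least integer such that every element $z$ of the form $k+\epsilon\sigma(k)$ can be so written with $v(k)\geq v(z)-e_K$. Taking $k=z/2$ shows that $e_K\leq v(2)$.

For $x,y\in V$ and $k\in K$, write $xky^*$ for the endomorphism $z\mapsto xk\,h(y,z)$. Then
\[(xky^*)^*=\epsilon\,y\sigma(k)x^*,\qquad\Phi(xy^*)=\epsilon\,y\,Q(x)\,y^*,\]
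and for $y\neq0$ we have $yky^*\in\fg$ if and only if $k\in K_0$.

\subsection{A family of norms}
A \textit{norm} on $V$ is a function $\theta$, finite on nonzero vectors, with $\theta(xk)=\theta(x)+v(k)$ and $\theta(x+y)\geq\min(\theta(x),\theta(y))$. A basis $(x_i)$ \textit{splits} $\theta$ if $\theta(\sum x_ik_i)=\min\theta(x_ik_i)$. The quotient norm of a class is the maximum of $\theta$ on its lifts, and a lift attaining it is \textit{optimal}. Optimal lifts of generators of the successive quotients of a complete flag form a splitting basis.

Let $\nu$ and $\nu^\#$ be the integer-valued norms whose unit balls are $L$ and its dual lattice $L^\#$. For $t\in\mathbb R$ put
\[\nu_t=\min(\nu+t,\ \nu^\#-t),\qquad\theta_t=\min(\nu_t,\mu).\]
Since $v(h(x,y))$ is at least $\nu(x)+\nu^\#(y)$ and at least $\nu^\#(x)+\nu(y)$, we have
\begin{equation}\label{pair}
v(h(x,y))\geq\nu_t(x)+\nu_{t'}(y)+|t-t'|.
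\end{equation}
It follows that $\theta_t$ is a norm. For $x\neq0$,
\begin{equation}\label{trap}
\theta_t(x)=c(x)-\operatorname{dist}(t,[a(x),b(x)]),
\end{equation}
where $c=\min(\mu,(\nu+\nu^\#)/2)\in\frac12\ZZ$, $a=c-\nu$ and $b=\nu^\#-c$. Any two norms differ by a bounded amount, so $a(x)$ and $b(x)$ lie in a fixed finite subset of $\frac12\ZZ$.

\begin{Def}
For $r\in\mathbb R$, let $\fA_r$ be the additive group generated by the $xy^*$ such that $\theta_t(x)+\theta_t(y)\geq r$ for some $t$.
\end{Def}

\begin{Lem}\label{ends}
We have $\fA_r^*=\fA_r$, $\fA_r\fA_{r'}\subseteq\fA_{r+r'}$ and $\Phi(\fA_r)\subseteq\fA_{2r}+\fg$. Moreover $\fA_0\subseteq\wT$ and $\Lambda\subseteq\fA_{-e_K}$.
\end{Lem}

\begin{proof}
The first assertion is clear. The second follows from \eqref{pair} and $|\theta_t-\theta_{t'}|\leq|t-t'|$. The third follows from $\mu\geq\theta_t$ and \eqref{id}. If $\nu_t(x)+\nu_t(y)\geq0$, then $xy^*\in\Lambda$. So $\fA_0\subseteq\Lambda$, and $\fA_0\subseteq\wT$ by \eqref{crit}.

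By the theory of elementary divisors, $L$ has a basis $(y_i)$ which splits $\nu^\#$. Let $(z_i)$ be the dual basis and put $n_i=\nu^\#(y_i)$. Then $\nu^\#(z_i)=0$ and $\nu(z_i)=-n_i$. An element $X\in\Lambda$ preserves $L$ and $L^\#$, and $X=\sum(Xy_i)z_i^*$. For $t=n_i/2$ we get $\nu_t(Xy_i)+\nu_t(z_i)\geq0$. Finally, $\theta_t\geq\nu_t-e_K/2$ by \eqref{pair}.
\end{proof}

We do not look for one basis splitting all the norms $\theta_t$. The following substitute is enough.

\begin{Lem}\label{flag}
There is a complete flag $(V_i)$ of $V$ with the following property. For every $t_0$, each element of $V_i/V_{i-1}$ has a lift to $V_i$ which is optimal for all $\theta_t$ with $t$ near $t_0$.
\end{Lem}

\begin{proof}
We use induction on $\dim V$, for all families of norms of the form \eqref{trap} with $c\in\frac12\ZZ$ and with $a,b$ in a finite subset of $\frac12\ZZ$. Choose $x\neq0$ with $b(x)$ minimal and, subject to this, with $a(x)$ minimal. It suffices to show that every nonzero class in $V/xK$ has a lift which is optimal near $t_0$. Indeed, the quotient norm of the class is then locally concave in $t$, hence concave, and so of the form \eqref{trap}. The induction hypothesis then applies to $V/xK$.

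The values of $\theta_{t_0}$ are discrete. So near $t_0$ only the lifts which are optimal at $t_0$ matter. Among them let $y_-$ have the least left slope at $t_0$, and let $y_+$ have the greatest right slope. Suppose neither is optimal on both sides. Then $\theta_t(y_-)>\theta_t(y_+)$ just to the left of $t_0$, and $\theta_t(y_-)<\theta_t(y_+)$ just to the right.

Put $z=y_+-y_-\in xK^\times$. The left slope of $z$ is that of $y_+$, which exceeds that of $y_-$. It is thus at least $0$, so $t_0\leq b(x)\leq b(y_-)$. Hence the left slopes of $y_-$ and $z$ are $0$ and $1$, that is, $a(y_-)<t_0\leq a(x)$. On $[t_0,b(x)]$ the function $\theta_t(y_-)$ is constant and $\theta_t(y_+)$ is nondecreasing. So $\theta_t(y_-)<\theta_t(y_+)$ still holds just to the right of $b(x)$, and there $\theta_t(y_-)=\theta_t(z)$. This gives $b(y_-)=b(x)$, which contradicts the choice of $x$.
\end{proof}

\subsection{Coordinates on $\fA$}
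Fix such a flag, and generators $\bar x_i$ of $V_i/V_{i-1}$ whose quotient norm for $\nu$ is $0$. For each $t$ fix lifts $x_i^t$ which are optimal near $t$. By the proof of Lemma \ref{flag},
\[g_i(t):=\theta_t(x_i^t)=\min(t,\ a_i,\ a_i+b_i-t)\]
for some $a_i\leq b_i$ in $\frac12\ZZ$. Letting $t\to\infty$ shows that $s_i=a_i+b_i$ is the quotient norm of $\bar x_i$ for $\nu^\#$. Put $I_i=[a_i,b_i]$. We call the index $i$ \textit{wide} if $a_i<b_i$ and \textit{narrow} otherwise. We have
\[m_{ij}:=\max_t\,(g_i(t)+g_j(t))=\min(a_i+a_j,\ s_i,\ s_j).\]
Choose a point $t_{ij}=t_{ji}$ where the maximum is attained, in the interior of $I_i\cap I_j$ if that interior is nonempty. Put
\[E_{ij}(k)=x_i^{t_{ij}}\,k\,(x_j^{t_{ij}})^*,\]
and call $v(k)+m_{ij}$ the \textit{weight} of this term. We order pairs $(i,j)$ lexicographically. Any two bases lifting $(\bar x_i)$ differ by a unitriangular matrix, so $\fA=\bigoplus E_{ij}(K)$. Since $E_{ij}(k)^*=E_{ji}(\epsilon\sigma(k))$, the $(j,j)$-coefficient of an element of $\fg$ lies in $K_0$. Let $w(X)\in\frac12\ZZ\cup\{\infty\}$ be the least weight of a term of $X$.

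\begin{Lem}\label{basis}
$\fA_r=\{X:w(X)\geq r\}$.
\end{Lem}

\begin{proof}
The inclusion $\supseteq$ is clear. The group $\fA_r$ is generated by the elements $x_i^tk(x_j^t)^*$ with $v(k)+g_i(t)+g_j(t)\geq r$. We show by induction on $(i,j)$ that they satisfy $w\geq r$. For fixed $k$, the admissible $t$ form an interval containing $t_{ij}$, by concavity. If $t$ is admissible and near $t_0$, then both $(x_i^t)$ and $(x_i^{t_0})$ split $\theta_t$. So $x_i^{t_0}k(x_j^{t_0})^*-x_i^tk(x_j^t)^*$ is a sum of generators with smaller indices. The class of $x_i^tk(x_j^t)^*$ modulo $\{w\geq r\}$ is thus locally constant on the interval. It is zero at $t_{ij}$.
\end{proof}

Call $x$ \textit{flat at $t$} if $\theta_t(x)<\nu_t(x)$, or equivalently $a(x)<t<b(x)$. In that case $\theta_t(x)=\mu(x)$. If $t$ is interior to $I_i$, then $x_i^t$ is flat at $t$.

\begin{Lem}\label{flat}
Let $i,j$ be wide.
\begin{enumerate}[(1)]
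\item If $i\neq j$ and the interiors of $I_i$ and $I_j$ meet, then $a_i\not\equiv a_j\bmod\ZZ$.
\item If $t$ is interior to $I_i\cap I_j$ and $k\ne0$, then $w(x_i^tk(x_j^t)^*-E_{ij}(k))>v(k)+m_{ij}$.
\item If $K_0\neq0$, then $a_i\equiv a_j\bmod\ZZ$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $c\in\frac12\ZZ$ consider the vector space
\[R=\{x:\theta_t(x)\geq c,\ \nu_t(x)>c\}/\{x:\theta_t(x)>c\}\]
over $B/\varpi B$. By \eqref{pair}, $Q$ induces an additive map from $R$ to $(\varpi^{2c}B+K_0)/(\varpi^{2c+1}B+K_0)$, and this map is injective. The target has at most $\#(B/\varpi B)$ elements. So $\dim R\leq1$, and $R\neq0$ forces $2c\notin v(K_0)$.

Since $(x_i^t)$ splits $\theta_t$, this gives (1). It gives (3) because $v(K_0\setminus0)$ is stable under translation by $2\ZZ$.

For (2), let $t$ be near an interior point $t_0$ of $I_i$. Both $x_i^t$ and $x_i^{t_0}$ are flat at $t$, so $\theta_t(x_i^{t_0}-x_i^tu)>a_i$ for some $u\in B$. Projecting to $V_i/V_{i-1}$ gives $v(u-1)>0$. Hence $\theta_t(x_i^{t_0}-x_i^t)>a_i$. So the class of $x_i^tk(x_j^t)^*$ modulo higher weight is locally constant on the interior of $I_i\cap I_j$.
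\end{proof}

The main step is that $\Phi$ doubles negative weights.

\begin{Prop}\label{double}
Let $X\in\Lambda$ and $r=w(X)<0$. After possibly replacing $X$ by $X^*$, every $Y\in\Lambda$ representing $\Phi(X)$ satisfies $w(Y)\leq2r$. The inequality is strict if $K_0\neq0$ and $r\notin\ZZ$.
\end{Prop}

\begin{proof}
Write $X=\sum E_{ij}(k_{ij})$, and let $\Gamma$ be the set of pairs $(i,j)$ whose term has weight $r$.

Call $(i,j)$ \textit{active} if $a_i<b_j$ and $a_j<b_i$, or equivalently if $m_{ij}<\min(s_i,s_j)$. For an active pair we have $m_{ij}=a_i+a_j$ and $t_{ij}\in I_i\cap I_j$. At least one of the two indices is wide, and $t_{ij}$ is interior to the interval of each wide one.

\textit{Step 1: all pairs in $\Gamma$ are active.} Put $n=\lfloor r\rfloor+1\leq0$. Let $\Lambda'$ be the group of $X'\in\fA$ such that $X'$ and $X'^*$ map $L$ into $L\varpi^n$. It contains $X$, and it contains $xy^*$ whenever $\nu_t(x)+\nu_t(y)>r$ for some $t$. So it contains all terms of weight greater than $r$. It also contains the active terms of weight $r$, since these have a flat factor. Hence it contains the sum $X'$ of the inactive terms of weight $r$.

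Suppose $X'\neq0$, and let $(i,j)$ be the largest pair occurring in it. Expand $X'$ using lifts of $(\bar x_i)$ which split $\nu$ on the left, and lifts which split $\nu^\#$ on the right. The $(i,j)$-coefficient is still $k_{ij}$, so $v(k_{ij})+s_j>r$. In the same way $X'^*$ gives $v(k_{ij})+s_i>r$. As $m_{ij}=\min(s_i,s_j)$, this is a contradiction.

\textit{Step 2: the leading terms of $\Phi(X)$.} We compute modulo $\fA_{2r+1/2}+\fg$. By Lemma \ref{ends} and \eqref{id}, only the terms in $\Gamma$ matter. For $(i,j)\in\Gamma$ we have
\begin{equation}\label{diag}
\Phi(E_{ij}(k_{ij}))\equiv E_{jj}\bigl(\epsilon\,Q(x_i^{t_{ij}}k_{ij})\bigr).
\end{equation}
For narrow $j$ this holds because $t_{ij}=t_{jj}$, and for wide $j$ it is Lemma \ref{flat}(2). If $i$ is wide, then $\mu(x_i^{t_{ij}})=a_i$. In that case the coefficient in \eqref{diag} cannot be changed by an element of $K_0$ so that the weight exceeds $2r$.

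For two distinct pairs $(i,j),(i',j')\in\Gamma$, put $t=t_{ij}$ and $t'=t_{i'j'}$. The cross term is
\[\epsilon\,x_j^t\,\sigma(k_{ij})\,h(x_i^t,x_{i'}^{t'})\,k_{i'j'}\,(x_{j'}^{t'})^*.\]
We estimate it with $\theta_{t'}$ and \eqref{pair}. If $i$ or $i'$ is wide, one argument of $h$ is flat, and the weight exceeds $2r$. Otherwise $j$ and $j'$ are wide. If moreover $t\neq t'$, then $\theta_{t'}(x_j^t)>a_j-|t-t'|$, and again the weight exceeds $2r$. If $t=t'$, the cross term lies in $E_{jj'}(K)$ up to higher weight, by Lemma \ref{flat}(2). So cross terms affect only coefficients with two wide indices, and they can be ignored if no narrow index occurs in $\Gamma$.

\textit{Step 3: a narrow index occurs in $\Gamma$.} Replacing $X$ by $X^*$ if necessary, take $(i,j)\in\Gamma$ with $j$ narrow. Then $i$ is wide, $a_j$ is interior to $I_i$, and $a_i\equiv r-a_j\bmod\ZZ$. By Lemma \ref{flat}(1), $i$ is the only index with $(i,j)\in\Gamma$. By Step 2, the $(j,j)$-term of $Y$ has weight at most $2r$. The pair $(j,j)$ is not active, so Step 1 applied to $Y$ gives $w(Y)<2r$.

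\textit{Step 4: all indices in $\Gamma$ are wide.} Choose $(i,j)\in\Gamma$ with $\min(b_i,b_j)$ minimal. Replacing $X$ by $X^*$ if necessary, assume $b_j\leq b_i$. If $(i',j)\in\Gamma$, then $a_{i'}<b_j\leq b_{i'}$. So the interiors of $I_i$ and $I_{i'}$ meet, just to the left of $b_j$. Also $a_{i'}\equiv r-a_j\equiv a_i\bmod\ZZ$, so $i'=i$ by Lemma \ref{flat}(1). Step 2 gives $w(Y)\leq2r$. If $K_0\neq0$, then Lemma \ref{flat}(3) shows that $r\in\ZZ$ in this case.
\end{proof}

\begin{Thm}\label{alpha}
We have $\wT=\fA_0$. If $e_K=0$, then $\alpha=0$. If $e_K\geq1$, then
\[\alpha\leq\begin{cases}\lfloor\log_2e_K\rfloor+2&\text{if }K_0=0\text{ (quadratic lattices)},\\ \lfloor\log_2e_K\rfloor+1&\text{if }K_0\neq0.\end{cases}\]
For each $(K,\sigma,\epsilon)$ the bound is attained. In particular, Theorem \ref{B} holds.
\end{Thm}

\begin{proof}
Let $r_m\in\frac12\ZZ$ be the least $r\geq0$ with $T^m\subseteq\fA_{-r}$. By Lemma \ref{ends}, $r_0\leq e_K$, and $r_m=0$ implies $T^m=\wT=\fA_0$. For $X\in T^{m+1}$, both $\Phi(X)$ and $\Phi(X^*)$ are represented in $T^m$. So Proposition \ref{double} gives $2r_{m+1}\leq r_m$, and $r_m=0$ once $2^m>2e_K$. If $K_0\neq0$, it gives $2\lceil r_{m+1}\rceil\leq\lceil r_m\rceil$, and $r_m=0$ once $2^m>e_K$. This proves the upper bounds.

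For sharpness, put $t_m=e_K-\lfloor e_K/2^m\rfloor$, so that $t_0=0$ and $t_{m+1}=\lceil(t_m+e_K)/2\rceil$. Take $L=xB$ of rank one with $2\mu(x)=v(h(x,x))-e_K$. Then $\fA=K$ and $\Lambda=B$. For $k\in K$, we have $\Phi(k)\in\varpi^tB+\fg$ if and only if $2v(k)-e_K\geq t$. Hence $T^m=\varpi^{t_m}B$ and $\alpha=\lfloor\log_2e_K\rfloor+1$.

If $K_0=0$, then $\sigma$ is trivial and $\epsilon=1$. Take $L=(1)\oplus(\varpi)$. Then $\Lambda$ consists of the matrices $X$ below with $a,b,c,d\in B$, and
\[X=\begin{pmatrix}a&\varpi b\\c&d\end{pmatrix},\qquad X^*=\begin{pmatrix}a&\varpi c\\b&d\end{pmatrix},\qquad X^*X=\begin{pmatrix}a^2+\varpi c^2&\varpi(ab+cd)\\ab+cd&\varpi b^2+d^2\end{pmatrix}.\]
There is no cancellation in the diagonal entries of $X^*X$. By induction, $T^{m+1}$ is given by
\[v(a),v(d)\geq t_{m+1},\qquad v(b),v(c)\geq\lceil(t_m+e_K-1)/2\rceil.\]
The second bound reaches its final value $e_K$ only when $t_m=e_K$. So $\alpha=\lfloor\log_2e_K\rfloor+2$.

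In the situation of Theorem \ref{B}, we have $e_K=e$ for quadratic lattices. In all other cases $K_0\neq0$ and $e_K\leq v(2)\leq2e$. Finally, $\lfloor\log_2e\rfloor+2\leq\lceil e/2\rceil+1$ holds exactly for $e\neq2,4$.
\end{proof}

\section{Examples}
In this section $F/\QQ_2$ is finite. In the first two examples we take $M'=\Lambda$ and $H'=\{f:f+f^*\in\Lambda\}$. Then
\[q^N=[H':(\Lambda+\fg)/\fg]\big/[\Lambda\cap\fg:\wT\cap\fg].\]

\begin{Exa}
Let $\cO\ni1$ be any local order with residue field $\kappa$ in an \'etale $F$-algebra. Let $L$ be the quadratic $\cO$-lattice which is the sum of $n\geq1$ hyperbolic planes and $(1)$. Put $\fb=\{x\in\cO:x^2\in2\cO\}$, and let $\wT_1$ be the ring attached to the lattice $(1)$. Then
\[\wT=\begin{pmatrix}M_{2n}(\cO)&\fb^{\oplus2n}\\ \fb^{\oplus2n}&\wT_1\end{pmatrix}.\]
Indeed, $\wT$ contains the diagonal blocks by \eqref{crit}, so it is a sum of blocks, and its last block is $\wT_1$ by maximality. The off-diagonal entries lie in $\fb$ because $\wT\subseteq T^1$. Conversely, \eqref{crit} shows that $\wT$ contains each matrix with a single off-diagonal entry from $\fb$.

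The ring $\wT_1$ contains no unit, so $S=M_{2n}(\kappa)$. We get $\bG=\mathrm{SO}_{2n+1}$ if $x^2\in2\cO^\times$ for some $x\in\cO$, and $\bG=\mathrm O^+_{2n}$ otherwise. The group $\tG_1=C$ is the special fiber of the \'etale model attached to $(1)$. Therefore
\[\beta_\Lambda=\frac{1}{[G:G^o]}\cdot\frac{[\cO:2\cO]^{2n+1}}{[\cO:\fb]^{2n}}\cdot\#\{u\in\cO:u^2=1\}\cdot q^{-\dim\bG}\#\bG(\kappa).\]
For $\cO=A$ this agrees with the case $s=e$ of Theorem 5.6 of \cite{C3}.
\end{Exa}

\begin{Exa}
Let $\Gamma$ be a finite $2$-group, and let $\Lambda=A[\Gamma]$ with $\gamma^*=\gamma^{-1}$. Let $I$ be the augmentation ideal. Since $\pm\Gamma\subset G(F)$, we have $\wT\supseteq I\oplus2A$. The augmentation of $\wT$ is an ideal $\mathfrak a$ with $\mathfrak a^2\subseteq2\mathfrak a$, so $\wT=I\oplus2A$.

Thus $\ft$ is nilpotent, $\bG$ is trivial, and $g-1\mapsto1\otimes g$ identifies $\ft/\ft^2$ with $\kappa\otimes_\ZZ(\pm\Gamma)^{\mathrm{ab}}$. The elements $\gamma-\gamma^{-1}$ span $\Lambda\cap\fg=\wT\cap\fg$, and they map into $\ft^2$. So $D=\ft/\ft^2$, and $\Phi$ fixes each $1\otimes g$. Hence $C=\{\pm1\}\times\Gamma/\Gamma^2$, where $\Gamma^2$ is generated by the squares. We obtain
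\[\beta_\Lambda=\frac{2\,[\Gamma:\Gamma^2]}{[G:G^o]}\cdot q^{\,e\cdot\#\{\gamma\in\Gamma\,:\,\gamma^2=1\}}.\]
\end{Exa}

\begin{Exa}\label{all}
Let $O$ be a finite \'etale $A$-algebra with the trivial involution. Let $W\subseteq O/\pi O$ be a subspace, and put $\Lambda=\{2x:x\in O,\ x\bmod\pi\in W\}$. This is an order, and $\Phi(2x)=2x^2$. The points of $\uG$ over unramified extensions are the $1-2x$, where $x$ is an idempotent whose reduction lies in $W\otimes\bar\kappa$. Also $\tG=C$.

Any finite $\mathrm{Gal}(\bar\kappa/\kappa)$-module $\Pi$ killed by $2$ embeds in a permutation module over $\mathbb F_2$, that is, in the group of idempotents of $O\otimes\bar\kappa$ for some $O$. Choose $W$ so that $W\otimes\bar\kappa$ is the span of $\Pi$. Then $C=\Pi$.

Next take $F=\QQ_2$ and $O$ unramified of degree $n$. Let $s$ generate a normal basis of $\mathbb F_{2^n}$, and let $W$ be spanned by $s,s^2,s^4,\dots,s^{2^{n-2}}$. Each step of the recursion removes the last basis vector, so $\alpha=n-1$. The bound of Proposition \ref{T} is $n$ here. So its dependence on the rank cannot be removed for general orders.
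\end{Exa}

\end{document}
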